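\documentclass[aps,nopacs,nofootinbib,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cL}{{\cal L}}

\begin{document}

\title{Holographic bottomonium formation at finite baryon density:\\
a thermodynamic bound on the temperature shift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The temperature at which a bottomonium state becomes narrow in a holographic Einstein-dilaton-Maxwell medium varies with the baryo-chemical potential as $T_0[1-\kappa(\mu_B/T_0)^2+\cdots]$. So far this dependence has been obtained numerically, one model at a time. We derive an upper bound on $\kappa$ which contains only the entropy density, the sound velocity and the baryon susceptibility at $\mu_B=0$. The quarkonium potential and the radial excitation enter solely through $T_0$. The bound holds with full back-reaction, under explicit conditions on the background and on the position of the tunneling barrier. Widths are treated in the heavy-quark (WKB) limit. Up to a charge term, which we bound from both sides, the formation line runs between the lines of constant enthalpy and of constant trace anomaly. Lattice-QCD data at $T_0=150$~MeV give $\kappa\le 0.018$. At order $\mu_B^2$, the downward shift at $\mu_B=200$~MeV is then at most about 5~MeV, one third of the 15~MeV reported by Z\"ollner and K\"ampfer.
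\end{abstract}

\maketitle

\section{Introduction}

Bottomonium states are suppressed in heavy-ion collisions in the order of their binding \cite{CMS}, which makes them thermometers of the produced medium. At lower beam energies the medium carries net baryon number, and the thermometer has to be calibrated as a function of the baryo-chemical potential $\mu_B$. Of particular interest is whether the line in the $T$-$\mu_B$ plane on which a state forms follows the QCD crossover, as the statistical description of hadron yields suggests for lighter species \cite{Andronic}.

Holographic bottom-up models give access to the required real-time information \cite{Fujita,Grigoryan}. Z\"ollner and K\"ampfer \cite{ZK} placed a bottomonium probe in an Einstein-dilaton-Maxwell (EdM) background \cite{DeWolfe} fitted to lattice thermodynamics \cite{Knaute}. In their numerical spectral functions the $\Upsilon(1S)$ narrows near 150~MeV at $\mu_B=0$, and the whole pattern moves down by about 15~MeV at $\mu_B=200$~MeV. The minimum of the sound velocity moves by only 5~MeV. They took the difference as a hint that freeze-out and crossover separate at finite density.

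Other studies, both earlier and later, also find that density promotes melting \cite{BragaFerreira,Mamani,Toniato,Structure,Zhu}. Each of them solves one particular model numerically. The vacuum input has meanwhile been refined with neural networks \cite{Zhang}, and it has been shown that models with identical mass spectra can have different melting temperatures \cite{Isospectral}. One would therefore like to know which part of the $\mu_B$ dependence is independent of the quarkonium model. We know of no result of this kind.

Here we show that the curvature of the formation line is bounded by the equation of state at $\mu_B=0$. The result, Eq.~(\ref{main}), covers a class of backgrounds, arbitrary quarkonium potentials and the usual formation criteria.

Several ingredients are known. That quarkonium responds to the enthalpy and the trace anomaly is the basis of the QCD sum-rule work of Morita and Lee, including its extension to $\mu_B>0$ \cite{MoritaLee}, and it has a holographic counterpart \cite{Dusling}. Those treatments are linear in the medium's condensates, whereas we vary about the exact black hole. Lines of constant pressure, energy density and entropy density have been determined on the lattice \cite{Bazavov17}. Our background variables extend those of \cite{Gursoy} to non-zero charge, and our comparison method is the standard one for cooperative differential equations \cite{Smith}. What is new is the invariant cone of the linearized EdM equations, and the inequalities which follow from it.

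Section~\ref{probe} brings the formation criteria to a common form. The background and our assumptions are set out in Section~\ref{background}, and Section~\ref{response} treats the response to $T$ and $\mu_B$. The bound is derived and evaluated in Section~\ref{results}, followed by a summary in Section~\ref{summary}. Appendices~\ref{appA} and \ref{appB} contain the proofs of the inequalities used on the way.

\section{Probe quarkonia and formation criteria}\label{probe}

We write the metric as
\begin{equation}
\dd s^2=e^{2a}\left(-f\,\dd t^2+\dd\vec x^{\,2}\right)+\frac{\dd r^2}{f},
\end{equation}
with $f\to1$ at the boundary $r\to\infty$. The dilaton $\phi$ rises monotonically from zero at the boundary to $\phi_H$ at the horizon. As in \cite{ZK}, the heavy-quark current is dual to a probe vector field with action proportional to $\int\sqrt{-g}\,W(\phi)F_{\cal A}^2$. The function $W=e^{-\phi}G_m(\phi)$ is fixed by the vacuum spectrum and does not depend on $T$ or $\mu_B$.

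Since $W$ is a function of $\phi$, different media should be compared at equal $\phi$. We therefore label a radial position by the conformal coordinate $z$ at which the \emph{vacuum} dilaton $\phi_0(z)$ has the same value. A mode at rest with frequency $\omega$ obeys
\begin{equation}\label{probeeq}
\partial_z\left(e^aW\gamma\,\partial_z{\cal A}\right)+\omega^2\frac{e^aW}{\gamma}{\cal A}=0,
\qquad
\gamma:=\frac{e^af\,|\dd\phi/\dd r|}{\dd\phi_0/\dd z}.
\end{equation}
The redshift factor $\gamma$ equals one in the vacuum and at the boundary. Let $\psi_0=(e^{a_0}W)^{1/2}$, so that $U_0=\psi_{0,zz}/\psi_0$ is the vacuum Schr\"odinger potential. For $\psi=(e^aW\gamma)^{1/2}{\cal A}$ and $\nu=\frac12(a-a_0+\log\gamma)$, Eq.~(\ref{probeeq}) becomes
\begin{equation}
\psi_{zz}+\left[\frac{\omega^2}{\gamma^2}-U_0-2\frac{\psi_{0,z}}{\psi_0}\nu_z-\nu_{zz}-\nu_z^2\right]\psi=0 .
\end{equation}

Heavy quarks correspond to $U_0=3/(4z^2)+N^2\hat U(z)$ with $N\gg1$. The potential of \cite{ZK} is $U_0=3/(4z^2)+M^2(1+z^2/\ell^2)$ with $M=8.26$~GeV and $\ell=1.55$~GeV$^{-1}$, so that $N=M\ell\approx13$. The terms containing $\nu$ are smaller than $\omega^2/\gamma^2$ by at least one power of $N$. At leading WKB order \cite{Berry}, with the Langer term included,
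\begin{equation}
k^2=\frac{\omega^2}{\gamma^2}-U,\qquad U=U_0+\frac1{4z^2}.
\end{equation}
A quasi-particle sits in a well $z_1<z<z_2$, tunnels through a barrier $z_2<z<z_3$ and then falls into the horizon. Its mass $\omega_n$ and width $\Gamma_n$ follow from
\begin{equation}\label{WKB}
\int_{z_1}^{z_2}k\,\dd z=\pi\left(n+\tfrac12\right),\qquad
\Gamma_n\propto e^{-2S_n},\qquad S_n=\int_{z_2}^{z_3}|k|\,\dd z .
\end{equation}
Variations of $S_n$ are of order $N$, while the prefactor and the omitted terms contribute at order one.

A formation line is a level line of some quantity $C(T,\mu_B)$. We admit four choices. Their variations are expressed by $g(z):=\delta\log\gamma$, using $\delta k^2=2(\omega^2/\gamma^2)(\delta\log\omega-g)$.

(i) \emph{Prescribed mass}, $C=\log\omega_n$. The quantization condition gives $\delta C=\langle g\rangle_{\rm well}$, where the average is taken with weight $\dd z/(\gamma^2|k|)$.

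(ii) \emph{Prescribed width}, $C=S_n$. This formalizes the narrowing criterion of \cite{ZK}. One finds
\begin{equation}
\delta C=\left(\langle g\rangle_{\rm barrier}-\langle g\rangle_{\rm well}\right)\int_{z_2}^{z_3}\frac{\omega^2\,\dd z}{\gamma^2|k|}.
\end{equation}

(iii) \emph{A level reaches the barrier top} $z_t$. Here $C=\int_{z_1}^{z_t}k\,\dd z$ at $\omega^2=(\gamma^2U)(z_t)$, and $\delta C=\int_{z_1}^{z_t}[g(z_t)-g(z)]\,\omega^2\dd z/(\gamma^2k)$.

(iv) \emph{The well disappears}, as in \cite{Structure}. Here $C$ is the maximal slope of $\log(\gamma^2U)$, and $\delta C=2g_z$ at the position of that maximum.

Since $g(0)=0$, each $\delta C$ is a positive superposition of increments of $g$ towards the horizon. With $\tau:=-a$, and a dot for $\dd/\dd\tau$, all four criteria take the form
\begin{equation}\label{kernel}
\delta C=-\int\cK\,\cD\,\dd\tau,\qquad \cD:=-\dot g,\qquad \cK\ge0 .
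\end{equation}
The kernel $\cK$ vanishes beyond the barrier. It carries all information on $U_0$, on $n$ and on the criterion. The function $\cD$ belongs to the background alone, and we shall bound it pointwise.

\section{Einstein-dilaton-Maxwell background}\label{background}

The background action is
\begin{equation}
S=\frac1{2\kappa_5^2}\int\dd^5x\sqrt{-g}\left[R-\tfrac12(\partial\phi)^2-V(\phi)-\tfrac14\cF(\phi)F^2\right],
\end{equation}
with $L^2V=-12+\frac12\Delta(\Delta-4)\phi^2+\cdots$ and $2<\Delta<4$. The functions $V<0$ and $\cF>0$ and the dilaton source are held fixed. With the electrostatic potential $\Phi$, and primes for $\dd/\dd r$, the field equations are \cite{DeWolfe}
\begin{gather}
a''=-\tfrac16\phi'^2,\qquad (e^{4a}f')'=e^{2a}\cF\Phi'^2,\qquad (e^{2a}\cF\Phi')'=0,\label{eom1}\\
f\phi''+(4fa'+f')\phi'=V_\phi-\tfrac12e^{-2a}\cF_\phi\Phi'^2,\label{eom2}\\
f(24a'^2-\phi'^2)+6a'f'+2V+e^{-2a}\cF\Phi'^2=0.\label{eom3}
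\end{gather}
The potential $\Phi$ runs from $\mu_B$ at the boundary to zero at the horizon. In terms of the entropy density $s$ and the baryon density $n_B$, Eqs.~(\ref{eom1}) integrate to
\begin{equation}\label{integrals}
e^{2a}\cF\Phi'=2\kappa_5^2n_B,\qquad e^{4a}f'=2\kappa_5^2(Ts+n_B\Phi).
\end{equation}
We denote the enthalpy density by $w=\epsilon+p=Ts+\mu_Bn_B$ and the trace anomaly by $I=\epsilon-3p$.

Define
\begin{gather}
X=\dot\phi,\qquad Y=-\frac{\dot f}{f},\qquad \Lambda=4+Y-\frac{X^2}6,\qquad
\Theta=\frac{e^{-2a}\cF\Phi'^2}{fa'^2},\\
\sigma=\frac{3V_\phi}{V},\qquad \beta=-\frac{\cF_\phi}{\cF},\qquad
\eta=1-\frac\sigma X,\qquad b=\frac{\beta}{2X}-\frac{1-\eta}{6}.
\end{gather}
The first of Eqs.~(\ref{eom1}) gives $\dd\log a'/\dd\tau=X^2/6$, and Eq.~(\ref{eom3}) gives $-2V=fa'^2(6\Lambda+\Theta)$. The left side of Eq.~(\ref{eom2}) equals $fa'^2(\dot X-\Lambda X)$. Hence
\begin{equation}\label{flow}
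\frac{\dot X}{X}=\Lambda\eta+b\Theta,\qquad
\dot Y=\Lambda Y-\Theta,\qquad
\frac{\dd}{\dd\tau}\log\left(e^af|\phi'|\right)=3-\frac{\Lambda\sigma}{X}+b\Theta .
\end{equation}

Let $\phi_H$ refer to the neutral black hole at the formation temperature $T_0$. We make four assumptions.
\begin{itemize}
\item[(H1)] $0\le\sigma_\phi\le1-\sigma^2/6$ on $[0,\phi_H]$.
\item[(H2)] $\cF$ does not increase on $[0,\phi_H]$, i.e.\ $\beta\ge0$.
\item[(H3)] The neutral black holes with $T\ge T_0$ form one smooth branch, with $\dd\phi_H/\dd T<0$ and squared sound velocity $0<v_s^2<1/3$.
\item[(H4)] $Y\le2$ on the support of $\cK$. It suffices that $f\ge2/3$ at the far end of the barrier.
\end{itemize}
The upper limit in (H1) reduces to the Breitenlohner-Freedman bound at $\phi=0$. In the adiabatic approximation $v_s^2\approx\frac13-\sigma^2/18$ \cite{GubserNellore}, the lower limit says that $T_0$ is not below the minimum of the sound velocity, which lies at 145~MeV in \cite{ZK}. For $V\propto\cosh c\phi$ one has $\sigma_\phi=3c^2-\sigma^2/3$, so (H1) holds for all $\phi$ if $c^2<1/3$. Assumption (H2) reflects the drop of the baryon susceptibility on cooling, and (H3) excludes a phase transition above $T_0$.

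Appendix~\ref{appA} shows that (H1) implies, everywhere outside the neutral horizon,
\begin{equation}\label{ranges}
0\le\eta\le\tfrac12,\qquad X^2\le6,\qquad 3+Y\le\Lambda\le4+Y,\qquad f\le\frac4{4+Y}.
\end{equation}
The last inequality proves the sufficient condition stated in (H4).

\section{Response to temperature and baryo-chemical potential}\label{response}

We vary the neutral solution at fixed $\phi$, to first order in $\delta T$ and in $\mu_B^2$. To this end we divide Eqs.~(\ref{flow}) by $X$, vary, and multiply by the unperturbed $X$:
\begin{align}
\frac{\dd}{\dd\tau}\delta\log X&=\eta\,\delta\Lambda+\Lambda(1-2\eta)\,\delta\log X+b\Theta,\nonumber\\
\frac{\dd}{\dd\tau}\delta\log Y&=\delta\Lambda-\Lambda\,\delta\log X-\Theta/Y,\\
\cD&=(1-\eta)\,\delta\Lambda+[3-2\Lambda(1-\eta)]\,\delta\log X-b\Theta.\nonumber
\end{align}
Introduce
\begin{equation}
y=\delta\log Y,\qquad u=\frac{\delta\log X}{Y},\qquad q=\frac{n_B(\mu_B-\Phi)}{w}.
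\end{equation}
Equations (\ref{integrals}) give $\Theta=Y\dot q$ at this order. With $\delta\Lambda=Y(y-X^2u/3)$ and $2\Lambda+X^2/3=8+2Y$, we obtain
\begin{align}
\dot y&=Y\left[y-\left(4+Y+\tfrac16X^2\right)u\right]-\dot q,\label{lin1}\\
\dot u&=\eta\left[y-(8+2Y)u\right]+b\dot q,\label{lin2}\\
\cD&=Y\left[\cL(y,u)-b\dot q\right],\qquad
\cL(y,u):=(1-\eta)\left[y-(8+2Y)u\right]+3u.\label{lin3}
\end{align}
A solution is fixed uniquely by two boundary limits, and both are thermodynamic (Appendix~\ref{appA}):
\begin{equation}\label{data}
y\to\frac{\delta w}{w},\qquad X^2u\to-\frac{\delta I}{w}\qquad(\tau\to-\infty).
\end{equation}

At $\mu_B=0$ one has $T\partial_Tw=w(v_s^{-2}+1)$ and $T\partial_TI=w(v_s^{-2}-3)$. Accordingly, let $e_w$ and $e_I$ be the solutions with $q=0$ whose limits (\ref{data}) are $(v_s^{-2}+1,\,0)$ and $(0,\,3-v_s^{-2})$. Let $e_q$ be the solution with the source terms and with vanishing limits. The variation $T\partial_T$ of the black hole is $e_T=e_w+e_I$.

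Next write $p(T,\mu_B)=p(T,0)+\frac12\chi_2T^2\mu_B^2+\cdots$. At fixed $T$, this gives $\delta w=\frac12T^2\mu_B^2(4\chi_2+T\partial_T\chi_2)$ and $\delta I=\frac12T^2\mu_B^2\,T\partial_T\chi_2$. Switching on $\mu_B$ therefore produces the variation
\begin{equation}\label{emu}
e_\mu=\frac{\mu_B^2}{T^2}\left(\kappa_we_w+\kappa_Ie_I\right)+e_q,
\end{equation}
where, with $\hat s=s/T^3$,
\begin{equation}\label{kappas}
\kappa_w=\frac{4\chi_2+T\partial_T\chi_2}{2\hat s\,(v_s^{-2}+1)},\qquad
\kappa_I=\frac{T\partial_T\chi_2}{2\hat s\,(v_s^{-2}-3)}.
\end{equation}
These are the curvatures of the lines of constant $w$ and of constant $I$.

Let $\cD_w$, $\cD_I$, $\cD_T$ and $\cD_q$ be the values of (\ref{lin3}) on these solutions. Appendix~\ref{appB} proves that, under (H1)--(H3) and wherever $Y\le2$,
\begin{gather}
\cD_w>0,\qquad \cD_I>0,\label{in1}\\
\cD_T\ge(1-\eta)\,Y\,(v_s^{-2}+1),\label{in2}\\
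-\left(2q+14B+2\dot B\right)\le\frac{\cD_q}{(1-\eta)Y}\le\frac{11}{18}\,q_H .\label{in3}
\end{gather}
Here $q_H=(\chi_2/\hat s)\,\mu_B^2/T^2$ is the horizon value of $q$, and $B(\tau)=\int_{-\infty}^\tau\max(b,0)\,\dot q\,\dd\tau'$.

\section{Results}\label{results}

\subsection{Bound on the curvature}

By (\ref{kernel}) and (\ref{in1}), $\partial_TC<0$ for every criterion. Thus masses fall and widths grow on heating, and the level line through $(T_0,0)$ is a well-defined curve,
\begin{equation}
T(\mu_B)=T_0\left[1-\kappa\,\frac{\mu_B^2}{T_0^2}+{\cal O}(\mu_B^4)\right].
\end{equation}
Along it the background changes by $e_\mu-\kappa(\mu_B/T_0)^2e_T$. Setting $\delta C=0$ and inserting (\ref{emu}) yields
\begin{equation}\label{identity}
\kappa=(1-\lambda)\kappa_w+\lambda\kappa_I+\kappa_q,\qquad
\lambda=\frac{\int\cK\cD_I\,\dd\tau}{\int\cK\cD_T\,\dd\tau},\qquad
\kappa_q=\frac{T_0^2}{\mu_B^2}\frac{\int\cK\cD_q\,\dd\tau}{\int\cK\cD_T\,\dd\tau}.
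\end{equation}
Inequality (\ref{in1}) gives $0<\lambda<1$. The factor $(1-\eta)Y$ cancels between (\ref{in2}) and (\ref{in3}), which bounds $\kappa_q$ whatever $\cK$ is. We have thus derived our main result.

\emph{Under (H1)--(H4), for every vacuum potential $U_0$, every level $n$ and each of the criteria (i)--(iv),}
\begin{equation}\label{main}
\boxed{\;\kappa\le\max\{\kappa_w,\kappa_I\}+\frac{11}{18}\,\frac{\chi_2}{\hat s\,(v_s^{-2}+1)}\;}
\end{equation}
\emph{with the right side evaluated at $T_0$ and $\mu_B=0$. Moreover,}
\begin{equation}\label{lower}
\kappa\ge\min\{\kappa_w,\kappa_I\}-\frac{T_0^2}{\mu_B^2}\,
\frac{\sup\,(2q+14B+2\dot B)}{v_s^{-2}+1},
\end{equation}
\emph{where the supremum runs over the support of $\cK$.}

The upper bound contains no bulk quantity. The lower bound still depends on $\cF$, through the electric field between the boundary and the far end of the barrier.

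The WKB approximation has entered only through Eq.~(\ref{kernel}). For lines of constant width it causes relative corrections of order $1/N$. For the mass levels it can be avoided: Appendix~\ref{exact} shows that (\ref{main}) holds exactly for the eigenfrequencies of Eq.~(\ref{probeeq}) with a wall at any fixed $z$ where $Y\le3/2$. If the wall stands deep under the barrier, these frequencies are the peak positions up to exponentially small terms.

As a check, Eqs.~(\ref{lin1}) and (\ref{lin2}) can be solved in closed form for $q=0$ and $Y\ll1$. For any $V$,
\begin{equation}
y=\frac{\delta w}{w},\qquad
u=\frac{\delta w}{8w}-\frac{\delta I}{w}\left(\frac1{X^2}-\frac1{24}\right).
\end{equation}
If $V$ is exponential over a long range, then $v_s^2=\frac13-X^2/18$, and the thermal variation has $u=0$ there. This is the known fact that all black holes of an exponential potential share the same $X$ \cite{GubserNellore,Gursoy}.

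\subsection{Evaluation with lattice-QCD data}

Table IV of \cite{Bollweg} lists $\chi_2=0.0689$, $0.0878$ and $0.1085$ at $T=145$, $150$ and $155$~MeV. The central difference gives $T\partial_T\chi_2\approx0.594$ at 150~MeV. At that temperature $\hat s\approx4.7$ and $v_s^2\approx0.145$ \cite{HotQCD}. Then $\kappa_w\approx0.0127$, $\kappa_I\approx0.0162$, and the last term of (\ref{main}) is $0.0014$. Hence
\begin{equation}\label{number}
\kappa\le0.018,\qquad
\kappa\,\frac{\mu_B^2}{T_0}\le4.8~\mbox{MeV}\quad\mbox{at }\mu_B=200~\mbox{MeV}.
\end{equation}
To test the sensitivity, we move all inputs in the unfavorable direction at once, to $\hat s=4.0$, $v_s^2=0.16$, $\chi_2=0.092$ and $T\partial_T\chi_2=0.70$. The limit then rises to 7.7~MeV.

\subsection{Comparison with the earlier numerical result}

The 15~MeV shift of \cite{ZK} corresponds to $\kappa\approx0.056$, three times the bound. In contrast, the curvature $0.0178$ quoted there for the minimum of the sound velocity agrees with our upper limit. Under (H1)--(H4), the formation line thus cannot bend appreciably more than the line of minimal sound velocity. The hint at a separation of freeze-out and crossover then disappears at order $\mu_B^2$.

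This comparison has two qualifications. First, we have not bounded the terms of order $\mu_B^4$. To restore 15~MeV, they would have to be more than twice the leading term at $\mu_B/T\approx1.3$. Second, we have not integrated the background of \cite{Knaute,ZK} and have not verified (H1)--(H4) for its parameter set.

A rough estimate indicates that (H4) is mild. Take the $U_0$ of Section~\ref{probe}, and let $\gamma\approx f$ deviate from one by a term proportional to $z^4$. A ground-state barrier extending to $f=2/3$ then ends at $z_3\approx2.15$~GeV$^{-1}$ and has $S_0\approx5.5$. The corresponding width is a few keV, well below the vacuum width of the $\Upsilon$. Broader states have shorter barriers.

We also note a possible origin of the difference. In the conformal coordinate of \cite{ZK}, with $A=2a$, the last two of Eqs.~(\ref{eom1}) read
\begin{equation}
f_{zz}=-\tfrac32A_zf_z+\cF e^{-A}\Phi_z^2,\qquad
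\Phi_{zz}=-\left(\tfrac12A_z+\phi_z\,\partial_\phi\log\cF\right)\Phi_z .
\end{equation}
Appendix A of \cite{ZK} prints the two terms containing $\cF$ with additional factors $-\frac14$ and $\frac14$, respectively. With these factors the integrals (\ref{integrals}) would fail. We cannot tell whether they are misprints or entered the computation.

\section{Conclusion and Summary}\label{summary}

Outside the horizon, a small baryo-chemical potential changes the EdM geometry through three quantities: the enthalpy, the trace anomaly and the squared charge. Under (H1)--(H4), the first two act on a heavy probe with a definite sign, and the effect of the third is bounded from above by the baryon susceptibility. The curvature of the formation line is consequently limited by Eq.~(\ref{main}).

Refitting masses or decay constants changes $T_0$ and the kernel $\cK$, but it cannot lift $\kappa$ above the bound at the new $T_0$. For formation at 150~MeV, the shift at $\mu_B=200$~MeV is at most about 5~MeV at order $\mu_B^2$.

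We have not determined $T_0$ itself. Our proof does not cover higher orders in $\mu_B$, temperatures below the minimum of the sound velocity, or reconstructed backgrounds whose potential $V$ changes with $T$ and $\mu_B$. A purely thermodynamic lower bound on $\kappa$ also remains open.

\appendix

\section{Neutral black holes and boundary data}\label{appA}

\subsection{Proof of Eq.~(\ref{ranges})}

For $\Theta=0$ we have $\Lambda=-V/(3fa'^2)>0$. Hence $Y$ rises monotonically from zero at the boundary to infinity at the horizon. Equations (\ref{flow}) give $Y\,\dd X/\dd Y=X-\sigma$. The solution with finite $X$ at the horizon is
\begin{equation}
X(Y)=Y\int_Y^\infty\sigma\,\frac{\dd Y'}{Y'^2}.
\end{equation}
This is an average of $\sigma$ over larger values of $\phi$. Since $\sigma$ does not decrease, $\sigma\le X\le\sigma(\phi_H)$. Thus $\eta\ge0$, with $\eta=0$ at the horizon. Assumption (H1) also implies $\sigma^2\le6$, which gives $X^2\le6$ and the bounds on $\Lambda$.

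Differentiating $\eta=1-\sigma/X$ yields
\begin{equation}
\dot\eta=\Lambda\eta(1-\eta)-\sigma_\phi .
\end{equation}
Wherever $\eta=\frac12$, one has $X=2\sigma$ and $\dot\eta=1-\sigma^2/6-\sigma_\phi+Y/4>0$. Having reached $\frac12$, $\eta$ could therefore not return to zero at the horizon. Hence $\eta<\frac12$ everywhere.

Finally, $\dd\log f/\dd Y=-1/\Lambda\le-1/(4+Y)$ integrates to $f\le4/(4+Y)$.

\subsection{Derivation of Eq.~(\ref{data})}

Regard $H=a'$ as a function of $\phi$, and let $H_0(\phi)$ be this function in the vacuum. With $H_0$ as counterterm, the renormalized boundary stress tensor, which obeys the first law \cite{Papadimitriou}, gives
\begin{equation}
\epsilon=\frac3{\kappa_5^2}\lim_{r\to\infty}e^{4a}\left(H_0-\sqrt f\,H\right).
\end{equation}
By (\ref{integrals}), $f\simeq1-\frac12\kappa_5^2Lwe^{-4a}$ and $Y\simeq2\kappa_5^2Lwe^{-4a}$ near the boundary. The dilaton source is fixed, so $\delta a\to0$ at fixed $\phi$, and $y\to\delta w/w$.

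Inserting the expansion of $f$ gives
\begin{equation}
I=4\epsilon-3w=\frac{12}{\kappa_5^2}\lim_{r\to\infty}e^{4a}(H_0-H).
\end{equation}
Thus $\delta H\simeq-\kappa_5^2\,\delta I\,e^{-4a}/12$. From $X=6\,\partial_\phi\log H$ and $\partial_\phi a=-1/X$ we get $X\delta X\simeq-2\kappa_5^2L\,\delta I\,e^{-4a}$. Division by $Y$ yields $X^2u\to-\delta I/w$.

To see that these limits determine the solution, write Eqs.~(\ref{lin1}) and (\ref{lin2}) for $y$ and $\tilde u=X^2u$:
\begin{equation}\label{tilde}
\dot y=Yy-\frac{Y}{X^2}\left(4+Y+\tfrac16X^2\right)\tilde u-\dot q,\qquad
\dot{\tilde u}=\eta X^2\left(y-\tfrac13\tilde u\right)+X^2b\dot q .
\end{equation}
Near the boundary $X\sim e^{(4-\Delta)\tau}$, $Y\sim e^{4\tau}$ and $\dot q\sim e^{2\tau}$. For $2<\Delta<4$, all coefficients and sources in (\ref{tilde}) are integrable at $\tau=-\infty$, and so is $b\dot q$. Each pair of limits therefore belongs to exactly one solution. This solution is the limit, for $\tau_0\to-\infty$, of the solutions which take the same values of $(y,\tilde u)$ at $\tau_0$.

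\section{Proof of the response inequalities}\label{appB}

\subsection{An invariant cone and Eq.~(\ref{in1})}

Consider the homogeneous parts of Eqs.~(\ref{lin1}) and (\ref{lin2}), supplemented by arbitrary sources $F_y$ and $F_u$, in the region $Y\le2$. Put
\begin{equation}
m=Y+\tfrac16Y^2,\qquad \zeta=y-(8+2Y)u,\qquad j=\zeta+mu .
\end{equation}
Note that $m\le8/3$, so $8+2Y-m>0$. We claim that the cone
\begin{equation}
{\cal C}=\{y\ge0,\ j\ge0\}
\end{equation}
is preserved towards the horizon if $F_y\ge0$ and $F_u\le0$.

In the coordinates $(y,j)$, the sources are $F_y$ and $F_y-(8+2Y-m)F_u$, and both are non-negative. It remains to show that the two off-diagonal coefficients of the homogeneous system are non-negative. On the edge $y=0$, $j\ge0$, we have $u\le0$, and (\ref{lin1}) gives $\dot y\ge0$. For the other edge we use
\begin{equation}
\dot u=\eta\zeta,\qquad
\dot\zeta=Y(\zeta-\Lambda u)-(8+2Y)\eta\zeta,\qquad
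\dot m=\left(1+\tfrac13Y\right)\Lambda Y .
\end{equation}
On $j=0$, $y\ge0$, we have $u\ge0$ and $\zeta=-mu$, so
\begin{equation}
\frac{\dd j}{\dd\tau}=u\left[Y\left(\tfrac13\Lambda Y-m\right)+\eta\,m\,(8+2Y-m)\right]\ge0 ,
\end{equation}
because $\Lambda\ge3+Y$ and $\eta\ge0$. This proves the claim.

The form $\cL=(1-\eta)\zeta+3u$ is positive on both edges:
\begin{equation}\label{edges}
\cL\big|_{y=0,\;u=-1}=(1-\eta)(8+2Y)-3\ge1+Y,\qquad
\cL\big|_{j=0,\;u=1}\ge3-m\ge\tfrac13 .
\end{equation}
It is therefore positive on all of ${\cal C}$ except the origin.

Initial values with $y\ge0$ and $u\le0$ lie in ${\cal C}$. By (H3) and the limit described after Eq.~(\ref{tilde}), $e_w$ and $e_I$ stay in ${\cal C}$. Being non-trivial solutions of a homogeneous linear system, they never vanish. This proves (\ref{in1}).

\subsection{The thermal variation, Eq.~(\ref{in2})}

Near the horizon, $X$ is smooth in $(\phi,\phi_H)$, and $Y\simeq\sigma(\phi_H)/(\phi_H-\phi)$. Since $\dd\phi_H/\dd T<0$, the solution $e_T$ has $y\to+\infty$ and $u\to0$ there, while $\eta Y$ stays bounded.

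Suppose that $y\ge0$ everywhere. Integrating (\ref{lin2}) from the horizon $\tau_H$ gives
\begin{equation}
u(\tau)=-\int_\tau^{\tau_H}\eta\,y\,\exp\left\{\int_\tau^{\tau'}\eta\,(8+2Y)\,\dd\tau''\right\}\dd\tau'\le0 .
\end{equation}
Then (\ref{lin1}) gives $\dot y\ge0$, so $y$ is nowhere smaller than its boundary value $v_s^{-2}+1$.

For each black hole on the branch (H3), $\inf y$ is thus either negative or at least $v_s^{-2}+1$. This infimum depends continuously on $\phi_H$. For $\phi_H\to0$, the dilaton is a linear field on AdS-Schwarzschild space, and $Y$ is an increasing function of $\phi/\phi_H$, so that $y>0$. The second alternative therefore holds along the entire branch. With $u\le0$ and the first of (\ref{edges}), we obtain $\cL\ge(1-\eta)y$, which proves (\ref{in2}).

\subsection{The charge term, Eq.~(\ref{in3})}

Assumption (H2) gives $b\ge-(1-\eta)/6$. For the upper bound we compare $e_q$ with the trial vector $e_+$ defined by
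\begin{equation}
y_+=-\left(1-\tfrac1{18}Y\right)q,\qquad u_+=-\tfrac16q,\qquad
\mbox{so that}\quad \zeta_+=\left(\tfrac13+\tfrac7{18}Y\right)q .
\end{equation}
The difference $e_+-e_q$ has vanishing boundary limits. Its sources are
\begin{align}
F_y&=\tfrac1{18}Y\dot q+Yq\left[\tfrac1{18}(\Lambda-Y)+1-\tfrac16\left(4+Y+\tfrac16X^2\right)\right]
\ge\tfrac16Yq\,(2-Y)\ge0,\\
F_u&=-\left(\tfrac16+b\right)\dot q-\eta\zeta_+\le0 .
\end{align}
It therefore lies in ${\cal C}$, and
\begin{equation}
\cL(e_q)\le\cL(e_+)=(1-\eta)\zeta_+-\tfrac12q
\le(1-\eta)\left(\tfrac7{18}Y-\tfrac16\right)q\le\tfrac{11}{18}(1-\eta)\,q .
\end{equation}
Adding the term $-b\dot q$ of (\ref{lin3}) gives
\begin{equation}\label{almost}
\cD_q\le(1-\eta)\,Y\left(\tfrac{11}{18}q+\tfrac16\dot q\right).
\end{equation}

By (\ref{integrals}), $\dot q\propto e^{-2a}/(\cF a')$. Hence $\dd\log\dot q/\dd\tau=2+\beta X-X^2/6\ge1$ up to the horizon. The distance to the horizon obeys
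\begin{equation}
\tau_H-\tau=\int_Y^\infty\frac{\dd Y'}{\Lambda Y'}\ge\tfrac14\log\left(1+\frac4Y\right)\ge\tfrac14\log3 .
\end{equation}
Together these give $q_H-q\ge(3^{1/4}-1)\,\dot q\ge\frac3{11}\dot q$, that is $\frac16\dot q\le\frac{11}{18}(q_H-q)$. Insertion in (\ref{almost}) proves the upper bound.

For the lower bound we use the trial vector $e_-$ with
\begin{equation}
y_-=\left(1+\tfrac13Y\right)q+\tfrac73YB,\qquad u_-=-B .
\end{equation}
The sum $e_q+e_-$ has vanishing boundary limits and the sources
\begin{align}
F_y&=\tfrac13Y\dot q+\tfrac73Y\dot B+\tfrac13Yq\,(\Lambda-3-Y)
+YB\left[\tfrac73(\Lambda-Y)-4-Y-\tfrac16X^2\right]\nonumber\\
&\ge YB\,(2-Y)\ge0,\\
F_u&=b\dot q-\dot B-\eta\left[y_-+(8+2Y)B\right]\le0 .
\end{align}
Therefore $-\cL(e_q)\le\cL(e_-)\le(1-\eta)\left(\frac53q+\frac{41}3B\right)$. Since $b\dot q\le\dot B\le2(1-\eta)\dot B$, the lower bound follows.

\subsection{Mass levels without the WKB approximation}\label{exact}

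Impose normalizability at $z=0$, and ${\cal A}=0$ at a fixed $z$ where $Y\le3/2$. First-order perturbation theory for Eq.~(\ref{probeeq}) gives, for every eigenfrequency,
\begin{equation}
\delta\log\omega^2=\langle g+\delta a\rangle_1+\langle g-\delta a\rangle_2 .
\end{equation}
The two averages have the positive weights $e^aW\gamma{\cal A}_z^2$ and $e^aW{\cal A}^2/\gamma$. From $\partial_\phi a=-1/X$ we have $\dd(\delta a)/\dd\tau=Yu$. Thus $\delta\log\omega^2$ is a sum of two terms of the form (\ref{kernel}), with $\cL$ replaced by $\cL\mp u$.

By (\ref{edges}), both modified forms are at least $Y$ on the first edge, and at least $2-m\ge1/8$ on the second. The proofs of (\ref{in1}) and (\ref{in2}) therefore carry over. On $e_+$, both forms are at most
\begin{equation}
(1-\eta)\zeta_+-\tfrac13q\le\tfrac7{18}(1-\eta)\,Yq\le\tfrac7{12}(1-\eta)\,q\le\tfrac{11}{18}(1-\eta)\,q .
\end{equation}
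The upper bound in (\ref{in3}) thus carries over as well, and Eq.~(\ref{main}) follows as before.

\begin{thebibliography}{99}
\bibitem{CMS} S.~Chatrchyan et al.\ (CMS), Phys.\ Rev.\ Lett.\ {\bf 109}, 222301 (2012).
\bibitem{Andronic} A.~Andronic, P.~Braun-Munzinger, K.~Redlich and J.~Stachel, Nature {\bf 561}, 321 (2018).
\bibitem{Fujita} M.~Fujita, K.~Fukushima, T.~Misumi and M.~Murata, Phys.\ Rev.\ D {\bf 80}, 035001 (2009).
\bibitem{Grigoryan} H.~R.~Grigoryan, P.~M.~Hohler and M.~A.~Stephanov, arXiv:1003.1138.
\bibitem{ZK} R.~Z\"ollner and B.~K\"ampfer, ``Holographic bottomonium formation in a cooling strong-interaction medium at finite baryon density,'' arXiv:2109.05824.
\bibitem{DeWolfe} O.~DeWolfe, S.~S.~Gubser and C.~Rosen, Phys.\ Rev.\ D {\bf 83}, 086005 (2011), arXiv:1012.1864.
\bibitem{Knaute} J.~Knaute, R.~Yaresko and B.~K\"ampfer, arXiv:1702.06731.
\bibitem{BragaFerreira} N.~R.~F.~Braga and L.~F.~Ferreira, arXiv:1704.05038.
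\bibitem{Mamani} L.~A.~H.~Mamani, D.~Hou and N.~R.~F.~Braga, arXiv:2204.08068.
\bibitem{Toniato} B.~Toniato et al., arXiv:2502.12694; B.~Toniato, arXiv:2603.04725.
\bibitem{Structure} ``Holography and charmonium structure in a finite density plasma,'' arXiv:2505.02956.
\bibitem{Zhu} Z.-R.~Zhu, Z.~Gao, Z.~Feng, M.-L.~Tian and D.~Hou, arXiv:2610.19483.
\bibitem{Zhang} Y.~Zhang, X.~Chen and M.~A.~Martin Contreras, arXiv:2601.18133.
\bibitem{Isospectral} M.~A.~Martin Contreras, S.~Diles and A.~Vega, arXiv:2605.31280.
\bibitem{MoritaLee} K.~Morita and S.~H.~Lee, arXiv:0704.2021; arXiv:1012.3110.
\bibitem{Dusling} K.~Dusling et al., ``Quarkonium transport in thermal AdS/CFT,'' JHEP {\bf 10}, 098 (2008).
\bibitem{Bazavov17} A.~Bazavov et al., Phys.\ Rev.\ D {\bf 95}, 054504 (2017), arXiv:1701.04325.
\bibitem{Gursoy} U.~G\"ursoy, E.~Kiritsis, L.~Mazzanti and F.~Nitti, JHEP {\bf 05}, 033 (2009), arXiv:0812.0792.
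\bibitem{Smith} H.~L.~Smith, \emph{Monotone Dynamical Systems} (American Mathematical Society, 1995).
\bibitem{Berry} M.~V.~Berry and K.~E.~Mount, Rep.\ Prog.\ Phys.\ {\bf 35}, 315 (1972).
\bibitem{GubserNellore} S.~S.~Gubser and A.~Nellore, Phys.\ Rev.\ D {\bf 78}, 086007 (2008), arXiv:0804.0434.
\bibitem{Bollweg} D.~Bollweg et al.\ (HotQCD), arXiv:2107.10011.
\bibitem{HotQCD} A.~Bazavov et al.\ (HotQCD), Phys.\ Rev.\ D {\bf 90}, 094503 (2014), arXiv:1407.6387.
\bibitem{Papadimitriou} I.~Papadimitriou and K.~Skenderis, JHEP {\bf 10}, 075 (2004); JHEP {\bf 08}, 004 (2005).
\end{thebibliography}

\end{document}
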